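\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\epsilon{\varepsilon}

\begin{document}

\title[Stable determination of a time-dependent potential]{Logarithmic and H\"older stability in the determination of a time-dependent potential for wave equations from partial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of the potential $q$ in the equation $\partial_t^2u-\Delta u+q(t,x)u=0$ on $(0,T)\times\Omega$, where $\Omega\subset\R^n$, $n\geq2$, is a bounded $\mathcal C^2$ domain. The inputs are the initial velocity and the Dirichlet data on about half of the boundary. The outputs are the final displacement and the Neumann data on about the other half. For these data Kian obtained a double logarithmic estimate. We prove a single logarithmic estimate, for every $T$ and under weaker assumptions. If the two potentials agree near the lateral boundary and one of them is smooth, we prove a H\"older estimate on the whole cylinder. It holds for all $T$ outside a bounded countable set, which is empty when the periodic billiard trajectories of $\Omega$ have measure zero. For smooth potentials every H\"older exponent less than $1$ is then admissible, and the exponent $1$ is not.
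\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Let $\Omega\subset\R^n$, $n\geq2$, be a bounded connected open set with $\mathcal C^2$ boundary and outward unit normal $\nu$. Let $T>0$, $Q=(0,T)\times\Omega$, $\Sigma=(0,T)\times\partial\Omega$ and $\Box=\partial_t^2-\Delta$. To a real valued $q\in L^\infty(Q)$ we attach the problem
\begin{equation}\label{eq1}
\left\{\begin{array}{ll}\Box u+q(t,x)u=0&\textrm{in } Q,\\ u(0,\cdot)=0,\quad \partial_tu(0,\cdot)=v_1&\textrm{in }\Omega,\\ u=g&\textrm{on }\Sigma.\end{array}\right.
\end{equation}
Fix $\omega_0\in\mathbb S^{n-1}$. Let $F'$ and $G'$ be closed neighborhoods in $\partial\Omega$ of $\{\nu\cdot\omega_0\geq0\}$ and $\{\nu\cdot\omega_0\leq0\}$ respectively, and put $F=(0,T)\times F'$, $G=(0,T)\times G'$. We want to recover $q$ from the operator
\[B_q:\mathcal H_F(\partial Q)\ni(g,v_1)\mapsto(\partial_\nu u_{|G},u_{|t=T})\]
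of Kian \cite{Ki1,Ki2}. Here $\mathcal H_F(\partial Q)$ consists of the pairs $(g,v_1)$, with $g$ supported in $F$, for which \eqref{eq1} with $q=0$ has a solution $\mathcal P_0(g,v_1)\in L^2(Q)$. Its norm is $\norm{\mathcal P_0(g,v_1)}_{L^2(Q)}$. We measure the error in the data exactly as in \cite{Ki1}, by
\[\gamma=\norm{B_{q_1}-B_{q_2}}_{\mathcal B(\mathcal H_F(\partial Q);L^2(G)\times H^1(\Omega))}.\]

\subsection{Existing papers}
Uniqueness for time-dependent potentials was proved by Stefanov \cite{St} from scattering data, by Ramm and Sj\"ostrand \cite{RS} from lateral data on an infinite time interval, and by Isakov \cite{I} from the Cauchy data on all of $\partial Q$. Ben A\"icha \cite{A} obtained logarithmic stability for the latter data. The injectivity of $q\mapsto B_q$ is proved in \cite{Ki2}, and Kian and Oksanen \cite{KO} treat some manifolds.

The work closest to ours is \cite{Ki1}. If $q_1,q_2$ are bounded in $W^{1,p}(Q)$, $p>n+1$, and agree on $\Sigma$, Theorem 1 of that paper gives, for small $\gamma$,
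\begin{equation}\label{kian}
\norm{q_1-q_2}_{L^2(Q)}\leq C(\ln\abs{\ln\gamma})^{-1/2}.
\end{equation}
We know of no better published estimate for $B_q$. Iterated logarithms also occur in the related partial data problem of Senapati \cite{Se}.

These stability proofs rest on the light-ray transform, which does not see timelike singularities; see \cite{BMO} on its instability. Better estimates are known for other data. Krishnan, Rakesh and Senapati \cite{KRS} proved Lipschitz stability in the whole space, using plane waves and both $u_{|t=T}$ and $\partial_tu_{|t=T}$. Filippas and Oksanen \cite{FO} proved Lipschitz stability on Lorentzian manifolds, from Cauchy data on the whole boundary of a space-time domain. Nursultanov, Oksanen and Stefanov \cite{NOS} did so for small potentials from backscattering data. In our problem the waves are reflected by a part of $\partial Q$ that cannot be controlled, and $\partial_tu_{|t=T}$ is not observed.

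\subsection{Main results}
Our first result removes one logarithm from \eqref{kian}, together with the condition on $\Sigma$.

\begin{Thm}\label{thm1}
Let $T>0$, $s>0$, and let $q_1,q_2\in L^\infty(Q)$ satisfy
\[\norm{q_1}_{L^\infty(Q)}+\norm{q_2}_{L^\infty(Q)}+\norm{q_1-q_2}_{H^s(Q)}\leq M.\]
Then, with $C$ depending only on $\Omega$, $T$, $F'$, $G'$, $s$ and $M$,
\begin{equation}\label{log}
\norm{q_1-q_2}_{L^2(Q)}\leq C\big(\ln(2+\gamma^{-1})\big)^{-s}.
\end{equation}
\end{Thm}

The potentials of \cite{Ki1} are covered by $s=1$.

The second result removes the remaining logarithm, and its statement involves the billiard in $\Omega$. A \emph{trajectory} is a unit speed broken line $X:\R\to\overline\Omega$ which is straight in $\Omega$, meets $\partial\Omega$ transversally at a locally finite set of times, and obeys the law of reflection there. We call $(x,\theta)\in\Omega\times\mathbb S^{n-1}$ \emph{regular} if $(x,\theta)=(X(0),\dot X(0))$ for a trajectory $X$. Almost every point is regular (see \cite[Chapter 6]{CFS}). Indeed, the lines tangent to $\partial\Omega$ form a null set, the billiard map preserves a finite measure, and by Poincar\'e recurrence almost every orbit has infinite length.

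We call $T$ \emph{exceptional} if there is a non-empty open subset of $\Omega\times\mathbb S^{n-1}$ in which every regular point has a $2T$-periodic trajectory. There are at most countably many exceptional times, since each is half a period of a point in a fixed countable dense set of regular points. There are none if the periodic trajectories have measure zero. This holds for balls and for strictly convex analytic domains \cite{SV}. Ivrii \cite{Iv} conjectured it for all smooth domains; see \cite{Pl} for recent work on the planar case.

\begin{Thm}\label{thm2}
There is $T_*>0$, depending only on $\Omega$, $F'$ and $G'$, with the following property. Assume that $T>T_*$ or that $T$ is not exceptional. Let $K\subset\Omega$ be compact and $0<\alpha<1$. Let $q_1\in\mathcal C^\alpha(\overline Q)$ and $q_2\in\mathcal C^{3n+14}(\overline Q)$ satisfy
\begin{equation}\label{supp}
q_1=q_2\quad\textrm{outside }[0,T]\times K
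\end{equation}
and $\norm{q_1}_{L^\infty(Q)}+\norm{q_2}_{\mathcal C^{3n+14}(\overline Q)}\leq M$. Then
\begin{equation}\label{hol}
\norm{q_1-q_2}_{L^\infty(Q)}\leq C\gamma^{\vartheta}\norm{q_1-q_2}_{\mathcal C^\alpha(\overline Q)}^{1-\vartheta},
\end{equation}
where $C>0$ and $\vartheta\in(0,1)$ depend only on $\Omega$, $T$, $F'$, $G'$, $K$, $\alpha$ and $M$.
\end{Thm}

The potentials need not agree near $t=0$ or $t=T$, the domain need not be convex, and $T$ may be small. For smooth potentials we obtain the exact range of exponents.

\begin{cor}\label{cor}
Let $T$ and $K$ be as in Theorem \ref{thm2} and let $\mathcal Q$ be a bounded subset of $\mathcal C^\infty(\overline Q;\R)$. For every $\mu\in(0,1)$ there is $C$ such that
\[\norm{q_1-q_2}_{L^\infty(Q)}\leq C\gamma^\mu\]
for all $q_1,q_2\in\mathcal Q$ satisfying \eqref{supp}. If $K$ has non-empty interior, this is false in general for $\mu=1$, even with the $L^2(Q)$ norm on the left.
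\end{cor}

We do not prove H\"older stability for potentials that differ up to $\Sigma$, for two rough potentials, or at exceptional times $T\leq T_*$, should any exist. In those cases our result is Theorem \ref{thm1}.

One logarithm in \eqref{kian} comes from the exponential size of the geometric optics solutions. We replace them by thin pulses, whose reflections are controlled by the finite speed of propagation. The other comes from the analytic continuation of the Fourier transform of $q_1-q_2$. To remove it, we first reach all spacelike frequencies with reflected Gaussian beams \cite{R}. For the timelike frequencies we use the fact that two waves with zero final displacement have zero Wronskian. A dispersion relation of Kramers--Kronig type turns this into a bound for a quadratic form in $q_1-q_2$, and this form has a sign on functions with timelike spectrum. The odd reflections in time used below come from \cite{KO}. The use of all time translates of one plane wave, with an exponential weight that absorbs the lower order terms, comes from \cite{KRS}.

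\subsection{Outline}
Section 2 contains the estimates for the direct problem. In Section 3 we build three families of geometric optics solutions. Theorem \ref{thm1} is proved in Section 4, and Theorem \ref{thm2} and Corollary \ref{cor} in Section 5.

\section{Functional spaces and energy estimates}

We write $P_0=\Box$, $P_j=\Box+q_j$ for $j=1,2$, and $q=q_2-q_1$, extended by zero outside $\overline Q$. We put $\langle f,f'\rangle=\int ff'\,dxdt$, without conjugation, and $\norm{\cdot}$ is the space-time $L^2$ norm. The Fourier transform is unitary, with kernel $e^{-i(t\tau+x\cdot\xi)}$, and $\zeta=(\tau,\xi)$, $\jap\zeta=(1+|\zeta|^2)^{1/2}$. The positive constants $C,c$ depend only on the quantities listed in the theorem being proved.

The sets $\Gamma_F=\overline{\partial\Omega\setminus F'}$ and $\Gamma_G=\overline{\partial\Omega\setminus G'}$ are compact, and
\[\nu\cdot\omega_0<0\ \textrm{ on }\Gamma_F,\qquad \nu\cdot\omega_0>0\ \textrm{ on }\Gamma_G.\]
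In particular they are disjoint. If one of them is empty, the corresponding boundary corrections below are zero.

We use two classical facts \cite{LLT,L}. For $f\in L^2(Q)$, let $w=E_jf$ solve $P_jw=f$ with zero initial and Dirichlet data. Then
\begin{equation}\label{en}
\sup_t\big(\norm{w(t)}_{H^1_0(\Omega)}+\norm{\partial_tw(t)}_{L^2(\Omega)}\big)+\norm{\partial_\nu w}_{L^2(\Sigma)}\leq C\norm{f}_{L^1(0,T;L^2(\Omega))}.
\end{equation}
By transposition, the problem $P_ju=f$, $u_{|\Sigma}=g$, with Cauchy data $(v_0,v_1)$ at $t=0$ or at $t=T$, has a unique \emph{weak solution}, and
\begin{equation}\label{weak}
\sup_t\norm{u(t)}_{L^2(\Omega)}\leq C\big(\norm{f}_{L^1(0,T;H^{-1}(\Omega))}+\norm{g}_{L^2(\Sigma)}+\norm{v_0}_{L^2(\Omega)}+\norm{v_1}_{H^{-1}(\Omega)}\big).
\end{equation}

Let $\mathcal U$ be the space of weak solutions of $P_2u=0$ which vanish at $t=0$ and on $(0,T)\times\Gamma_F$. Let $\mathcal V$ be the space of weak solutions of $P_1v=0$ which vanish at $t=T$ and on $(0,T)\times\Gamma_G$, with
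\[\norm{v}_{\mathcal V}=\norm{v}_{L^2(\Sigma)}+\norm{\partial_tv(T)}_{H^{-1}(\Omega)}.\]
We also introduce the antisymmetric form
\[\mathcal W(f,f')=\langle f,E_1f'\rangle-\langle f',E_1f\rangle.\]
The data enter the stability proofs only through the next lemma.

\begin{lem}\label{data}
For $u,u'\in\mathcal U$ and $v\in\mathcal V$ we have
\begin{align}
\abs{\langle qu,v\rangle}&\leq C\gamma\norm{u}\,\norm{v}_{\mathcal V},\label{lin}\\
\abs{\mathcal W(qu,qu')}&\leq C\gamma\norm{q}_{L^\infty}\norm{u}\,\norm{u'}.\label{quad}
\end{align}
\end{lem}

\begin{proof}
The data $(g,v_1)$ of $u$ lie in $\mathcal H_F(\partial Q)$, and $\mathcal P_0(g,v_1)=u+E_0(q_2u)$ has norm at most $C\norm u$. The solution for $q_1$ with these data is $u+w$, where $w=E_1(qu)$. Hence
\[\norm{\partial_\nu w}_{L^2(G)}+\norm{w(T)}_{H^1(\Omega)}\leq C\gamma\norm u.\]
With $w'=E_1(qu')$, the Green formula gives
\[\langle qu,v\rangle=-\langle\partial_tv(T),w(T)\rangle_{H^{-1},H^1_0}-\int_Gv\,\partial_\nu w,\qquad
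\mathcal W(qu,qu')=\int_\Omega(w'\partial_tw-w\partial_tw')_{|t=T}\,dx.\]
Both estimates follow, the second with the help of \eqref{en}.
\end{proof}

\begin{lem}\label{energy}
Let $\Phi=t+\varphi(x)$, where $\varphi$ is Lipschitz and $|\nabla\varphi|\leq1$ in $\Omega$. Then, for $\sigma\geq0$,
\begin{equation}\label{wen}
\norm{e^{-\sigma\Phi}\nabla_{t,x}E_jf}+(1+\sigma)\norm{e^{-\sigma\Phi}E_jf}\leq C\norm{e^{-\sigma\Phi}f}.
\end{equation}
A weak solution with zero initial data, whose source $f\in L^2(Q)$ and Dirichlet data are supported in $\{\Phi\geq\ell\}$, is supported in $\{\Phi\geq\ell\}$.
\end{lem}

\begin{proof}
Let $w=E_jf$ and differentiate $\int_\Omega e^{-2\sigma\Phi}(|\nabla_{t,x}w|^2+|w|^2)dx$ in $t$. The terms containing $\sigma$ have the integrand
\[2\sigma e^{-2\sigma\Phi}\big(2\re(\overline{\partial_tw}\,\nabla\varphi\cdot\nabla w)-|\nabla_{t,x}w|^2-|w|^2\big)\leq0.\]
The Gronwall lemma gives the bound for $\nabla_{t,x}w$. The bound for $w=\int_0^t\partial_tw$ follows from the Young inequality. Letting $\sigma\to\infty$, we get the support property for sources. The same property for the backward problem gives, by transposition, the one for Dirichlet data.
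\end{proof}

The next lemma says that a wave reflected on $\Gamma_F$ falls behind the incident plane front.

\begin{lem}\label{delay}
There are $c_0>0$ and a neighborhood $\mathcal O$ of $\omega_0$ in $\mathbb S^{n-1}$ such that the following holds for $\omega\in\mathcal O$. Let $\rho$ be a weak solution of $P_j\rho=0$ with zero initial data and with Dirichlet data supported in $\{x\in\Gamma_F,\ t+x\cdot\omega\geq\ell\}$. Then $\rho$ is supported in
\[\{t+x\cdot\omega\geq\ell+c_0\dist(x,\Gamma_F)\}.\]
\end{lem}

\begin{proof}
Let $d$ be the path distance in $\overline\Omega$. We claim that
\begin{equation}\label{cone}
(y-x)\cdot\omega\leq(1-c_0)d(x,y),\qquad x\in\overline\Omega,\ y\in\Gamma_F.
\end{equation}
As $|x-y|\leq d(x,y)$, it suffices to treat $\omega=\omega_0$. If the claim fails, there are $x_k\to x$ and $y_k\to y\in\Gamma_F$ with $(y_k-x_k)\cdot\omega_0/d(x_k,y_k)\to1$. Then $(x_k-y_k)/|x_k-y_k|\to-\omega_0$. If $x=y$, this implies $\nu(y)\cdot\omega_0\geq0$, because $x_k\in\overline\Omega$ and $y_k\in\partial\Omega$. If $x\neq y$, then $d(x,y)=|x-y|$, so the segment from $y$ to $x$ lies in $\overline\Omega$, and again $\nu(y)\cdot\omega_0\geq0$. This contradicts $y\in\Gamma_F$.

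Now let $\varphi(x)=\max_{y\in\Gamma_F}(y\cdot\omega-d(x,y))$. We have $|\nabla\varphi|\leq1$ and $\varphi(x)\geq x\cdot\omega$ on $\Gamma_F$. By \eqref{cone}, $\varphi(x)\leq x\cdot\omega-c_0\dist(x,\Gamma_F)$ in $\Omega$. We conclude with Lemma \ref{energy}.
\end{proof}

The substitution $t\to T-t$, $\omega\to-\omega$, $\Gamma_F\to\Gamma_G$ gives backward versions of Lemmas \ref{energy} and \ref{delay}.

\section{Geometric optics solutions}

\subsection{Plane pulses}

\begin{prop}\label{pulse}
Let $\omega\in\mathcal O$, $\xi\in\R^n$, $a=e^{-i\xi\cdot(x+t\omega)}$ and $S=\{(t,x)\in Q:\ell<t+x\cdot\omega<\ell+\delta\}$. For small $\delta>0$ there are $u\in\mathcal U$ and $v\in\mathcal V$ such that
\[\norm u+\norm v_{\mathcal V}\leq C\delta^{1/2},\qquad\norm{uv-a\mathbf 1_S}_{L^1(Q)}\leq C_\xi\delta^{3/2}.\]
The constants are independent of $\ell$, $\delta$ and $\omega$, and only $C_\xi$ depends on $\xi$.
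\end{prop}

\begin{proof}
Let $\chi=\mathbf 1_{(\ell,\ell+\delta)}$ and $u_0=\chi(t+x\cdot\omega)-\chi(-t+x\cdot\omega)$. This is a weak solution of $\Box u_0=0$, with norms $O(\delta^{1/2})$ in $L^2(Q)$ and $L^2(\Sigma)$. Set
\[u=u_0-E_2(q_2u_0)+\rho,\]
where $P_2\rho=0$, with zero initial data and Dirichlet data $-\mathbf 1_{\Gamma_F}u_0$. Then $u\in\mathcal U$, $\norm u+\norm\rho\leq C\delta^{1/2}$, and $u$ is supported in $\{t+x\cdot\omega\geq\ell\}$.

In $S$, the second term of $u_0$ is supported in $\{t\leq\delta\}$. By Lemma \ref{delay}, $\rho_{|S}$ is supported in $\{\dist(x,\Gamma_F)\leq\delta/c_0\}$. These two parts of $S$ have measure $O(\delta^2)$. Moreover, \eqref{wen} with $\sigma=1/\delta$ gives $\norm{E_2(q_2u_0)}_{L^2(S)}\leq C\delta^{3/2}$. Thus
\[\norm{u-1-\rho}_{L^2(S)}\leq C\delta,\qquad\norm\rho_{L^1(S)}\leq C\delta^{3/2}.\]

Next, $v_0=a\chi(t+x\cdot\omega)$ satisfies $\partial_tv_0=\omega\cdot\nabla v_0$ and $\Box v_0=\chi(t+x\cdot\omega)\Box a$. We correct $v_0(t,x)-v_0(2T-t,x)$ in the same way, backward in time. We obtain $v\in\mathcal V$, supported in $\{t+x\cdot\omega\leq\ell+\delta\}$, and a boundary correction $\rho'$ with
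\[\norm{v-a-\rho'}_{L^2(S)}\leq C_\xi\delta,\qquad\norm{\rho'}\leq C\delta^{1/2},\qquad\norm{\rho'}_{L^1(S)}\leq C\delta^{3/2}.\]
Since $\partial_tv(T)=2\omega\cdot\nabla v_0(T)$, we have $\norm v_{\mathcal V}\leq C\delta^{1/2}$. The function $\rho'_{|S}$ is supported in $\{\dist(x,\Gamma_G)\leq\delta/c_0\}$, so $\rho\rho'=0$ in $S$ for small $\delta$. Finally $uv=0$ outside $S$, and expanding the product in $S$ gives the result.
\end{proof}

\subsection{Reflected Gaussian beams}
We recall the construction of \cite{R} to leading order, for which a $\mathcal C^2$ boundary is enough. Given a line $t\mapsto x_0+t\theta$ with $|\theta|=1$, put $y=x-x_0-t\theta$, $\Pi=I-\theta\otimes\theta$ and
\[U=\lambda^{n/4}a(t)e^{i\lambda\psi},\qquad\psi=\theta\cdot y+\tfrac12H(t)y\cdot y,\qquad H(t)^{-1}=H(0)^{-1}+t\Pi.\]
Here $H(0)$ is complex symmetric with $\im H(0)>0$, and $a$ is a constant multiple of $(\det H)^{1/2}$. Then $\im H(t)>0$, and $\norm{U(t)}^2_{L^2(\R^n)}=\pi^{n/2}|a|^2(\det\im H)^{-1/2}$ is constant. We normalize it to $1$.

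The identities $\dot H=-H\Pi H$ and $2\dot a=-a\operatorname{tr}(\Pi H)$ mean that the eikonal equation holds up to $O(|y|^3)$ and the transport equation up to $O(|y|)$. Hence $\lambda^{-1/2}\Box U$ and $\lambda^{-1/2}(\partial_tU+i\lambda U)$ have the form $\lambda^{n/4}e^{i\lambda\theta\cdot y}f(\lambda^{1/2}y)$, with $f$ in a bounded subset of $\mathcal S(\R^n)$. So, locally uniformly in $t$, as $\lambda\to\infty$,
\begin{equation}\label{beam}
\norm{\Box U(t)}_{H^{-1}(\R^n)}\to0,\qquad\norm{\partial_tU(t)}_{H^{-1}(\R^n)}\to1.
\end{equation}

Suppose that the line meets $\partial\Omega$ transversally at $x_1$, at time $t_1$. Near $x_1$ write $\partial\Omega$ as $x=x_1+x'+(h(x')+o(|x'|^2))\nu$, where $\nu=\nu(x_1)$, $x'\perp\nu$ and $h$ is a quadratic form. Then $\eta=x'-(t-t_1)\theta$ is a system of local coordinates on $\R\times\partial\Omega$, in which
\[\psi=\theta\cdot\eta+(\theta\cdot\nu)h(x')+\tfrac12H(t_1)\eta\cdot\eta+o(|\eta|^2).\]
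Let $\mathcal R$ be the symmetry with respect to $\nu^\perp$. The phase of a beam $U'$ along the reflected line has the same expansion, with $-\theta\cdot\nu$ and $\mathcal RH'(t_1)\mathcal R$ in place of $\theta\cdot\nu$ and $H(t_1)$. We choose $H'(t_1)$ so that the two expansions agree, and we take $a'(t_1)=-a(t_1)$. Then $\im H'(t_1)=\mathcal R\im H(t_1)\mathcal R$, so $U'$ is again a normalized beam. Rescaling $\eta$ by $\lambda^{1/2}$ and using dominated convergence, we get
\begin{equation}\label{refl}
\norm{U+U'}_{L^2}\to0,\qquad\norm{U}^2_{L^2}\to|\theta\cdot\nu|^{-1}
\end{equation}
on a small neighborhood of $(t_1,x_1)$ in $\R\times\partial\Omega$.

We can now define $T_*$. Choose $R$ so large that $(x+R\omega_0)\cdot\nu\leq0$ on $\Gamma_F$ and $(x-R\omega_0)\cdot\nu\leq0$ on $\Gamma_G$. Put $R_0=R+\max_{\overline\Omega}|x|$ and
\[T_*=4R_0+\operatorname{Diam}(\Omega).\]

\begin{prop}\label{beams}
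Let $X$ be a trajectory with consecutive reflection times $t_j$, $j\in\mathbb Z$, and let $\beta_j=|\dot X(t_j\pm0)\cdot\nu(X(t_j))|$. Assume that $0$ and $T$ are not reflection times, and that $T>T_*$ or $X$ is not $2T$-periodic. Then there are $u_\lambda\in\mathcal U$ and $v_\lambda\in\mathcal V$ such that
\[\limsup_{\lambda\to\infty}\norm{u_\lambda}\,\norm{v_\lambda}_{\mathcal V}\leq C(\beta_0^{-1}+\beta_1^{-1}),\qquad\lim_{\lambda\to\infty}\langle fu_\lambda,v_\lambda\rangle=\int_{t_0}^{t_1}f(t,X(t))dt\]
for every $f\in\mathcal C(\overline Q)$ extended by zero. The constant $C$ does not depend on $X$.
\end{prop}

\begin{proof}
The function $(X-R\omega_0)\cdot\dot X$ is bounded by $R_0$ and has derivative $1$ between reflections. Its jump at $t_j$ is $-2\beta_j(X(t_j)-R\omega_0)\cdot\nu$. This is non-negative if $X(t_j)\in\Gamma_G$, and is always at least $-2R_0\beta_j$. Therefore, for each closed interval $I$ of length $4R_0$,
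\begin{equation}\label{virial}
\sum_{t_j\in I,\ X(t_j)\notin\Gamma_G}\beta_j\geq1.
\end{equation}
The same holds for $\Gamma_F$.

We attach weights $\epsilon_j,\epsilon'_j\in[0,1]$ to the interval $[t_j,t_{j+1}]$, starting from $\epsilon_0=\epsilon_0'=1$. Suppose that $X(t_1)\notin\Gamma_F$. Then we set $\epsilon_j=0$ for $j\geq1$, and we let $\epsilon'_j$ decrease to $0$, by steps proportional to $\beta_j$, at those $t_j\in[t_1,t_1+4R_0]$ for which $X(t_j)\notin\Gamma_G$. If $X(t_1)\in\Gamma_F$, then $X(t_1)\notin\Gamma_G$, and we exchange the roles of $(\epsilon,\Gamma_F)$ and $(\epsilon',\Gamma_G)$. For $j<0$ we proceed likewise, backward from $t_0$. The weights have the following properties:
\begin{itemize}
\item $\epsilon_j=\epsilon_{j-1}$ if $X(t_j)\in\Gamma_F$, and $\epsilon'_j=\epsilon'_{j-1}$ if $X(t_j)\in\Gamma_G$;
\item $\epsilon_j\epsilon_j'=0$ for $j\neq0$;
\item both weights vanish unless $[t_j,t_{j+1}]\subset[t_0-4R_0,t_1+4R_0]$;
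\item $\sum_j\beta_j^{-1}(\epsilon_j'-\epsilon'_{j-1})^2\leq\beta_0^{-1}+\beta_1^{-1}$, by \eqref{virial}.
\end{itemize}

Let $U_j$ be beams along the successive segments of $X$, matched as in \eqref{refl}. We multiply $U_j$ by a cutoff in $t$, equal to $1$ near $[t_j,t_{j+1}]$ and supported in a slightly larger interval. By transversality this creates only exponentially small errors in $\overline\Omega$. Put $\tilde u=\sum\epsilon_jU_j$ and $\tilde v=\sum\epsilon_j'\overline{U_j}$. By \eqref{refl}, $\tilde u\to0$ in $L^2(\R\times\Gamma_F)$, $\tilde v\to0$ in $L^2(\R\times\Gamma_G)$, and
\[\limsup\norm{\tilde v}^2_{L^2(\R\times\partial\Omega)}\leq\beta_0^{-1}+\beta_1^{-1}.\]

The function $\tilde u(t)-\tilde u(-t)$ vanishes at $t=0$. Its image under $P_2$ tends to $0$ in $L^1(0,T;H^{-1}(\Omega))$. For $\Box$ this follows from \eqref{beam}. For the potential it holds because $\tilde u(t)\rightharpoonup0$ in $L^2(\Omega)$, which embeds compactly in $H^{-1}(\Omega)$. The same applies to $\tilde v(t)-\tilde v(2T-t)$ and $P_1$. Adding corrections with zero Cauchy data at $t=0$ and $t=T$ respectively, we obtain from \eqref{weak}
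\[u_\lambda=\tilde u(t)-\tilde u(-t)+o(1)\in\mathcal U,\qquad v_\lambda=\tilde v(t)-\tilde v(2T-t)+o(1)\in\mathcal V,\]
with $o(1)$ in $L^2(Q)$. As $\partial_tv_\lambda(T)=2\partial_t\tilde v(T)$, the bound on the norms follows.

For almost every $t$, the functions $\tilde u(t)$ and $\tilde v(t)$ concentrate at $X(t)$ in $L^2(\Omega)$. Hence the product $\tilde u(t)\tilde v(t)$ gives the stated limit. To treat the other three products, note that two trajectories which agree on a set of positive measure agree on an interval, and so everywhere. The identities $X(t)\equiv X(-t)$ and $X(t)\equiv X(2T-t)$ would force a reflection at $0$ or at $T$. Thus $\tilde u(-t)\tilde v(t)$ and $\tilde u(t)\tilde v(2T-t)$ tend to $0$ in $L^1(Q)$. The same is true of $\tilde u(-t)\tilde v(2T-t)$ if $X$ is not $2T$-periodic. It is also true if $T>T_*$, since $-t$ and $2T-t$ cannot then both lie in $[t_0-4R_0,t_1+4R_0]$.
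\end{proof}

\subsection{Exponentially growing solutions}
From now on $\phi_\pm=\pm t+x\cdot\omega_0$.

\begin{prop}\label{wkb}
Let $q_2$ and $K$ be as in Theorem \ref{thm2}. For $z\in\C$ with $\sigma=\re z\geq1$ there is $u_z\in\mathcal U$ of the form
\[u_z=e^{z\phi_+}\big(1+(1-e^{-t})r_z^+\big)-e^{z\phi_-}\big(1+(1-e^{-t})r_z^-\big)+\rho_z,\]
with
\[\norm{r^\pm_z}_{H^{n+3}(\R^{1+n})}\leq C|z|^{-1},\qquad\norm{e^{-\sigma\phi_+}\rho_z}_{L^2((0,T)\times K)}\leq Ce^{-c\sigma},\qquad\norm{u_z}\leq Ce^{C\sigma}.\]
\end{prop}

\begin{proof}
Let $N=n+5$ and extend $q_2$ to an element of $\mathcal C_0^{3N-1}(\R^{1+n})$. We first work in $(0,T)\times\R^n$. We have $e^{-z\phi_\pm}P_2e^{z\phi_\pm}=P_2+2zL_\pm$, with $L_\pm=\pm\partial_t-\omega_0\cdot\nabla$. Define
\[a_0^\pm=1,\qquad 2L_\pm a^\pm_{j+1}=-P_2a_j^\pm,\qquad a^\pm_{j+1}(0,\cdot)=0,\qquad A^\pm=\sum_{j=0}^Nz^{-j}a_j^\pm.\]
For $j\geq1$, $a_j^\pm$ is of class $\mathcal C^{3N+1-2j}$ and has compact support in $x$. Let $w$ solve, with zero initial data,
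\[P_2w=f,\qquad f=-z^{-N}\big(e^{z\phi_+}P_2a_N^+-e^{z\phi_-}P_2a_N^-\big).\]
Then $u^0=e^{z\phi_+}A^+-e^{z\phi_-}A^-+w$ solves $P_2u^0=0$ and vanishes at $t=0$.

Since $\phi_-\leq\phi_+$, we have $\norm{e^{-\sigma\phi_+}\nabla^k_{t,x}f}\leq C|z|^{k-N}$ for $k\leq N-1$. The same bounds hold for $w$. To see this, apply \eqref{wen} in a large ball to the successive $x$-derivatives of $w$, and use the equation for the higher $t$-derivatives. Consequently $A^+-1+e^{-z\phi_+}w$ and $A^--1$ are $O(|z|^{-1})$ in $H^{n+4}$. They vanish at $t=0$, so division by $1-e^{-t}$ costs one derivative, by the Hardy inequality. We let $r_z^\pm$ be extensions of the quotients to $\R^{1+n}$. The Sobolev embedding gives $|u^0|\leq Ce^{\sigma\phi_+}$.

Let $\rho_z$ solve $P_2\rho_z=0$ in $Q$, with zero initial data and Dirichlet data $-\mathbf 1_{\Gamma_F}u^0$. Then $u_z=u^0+\rho_z\in\mathcal U$ and $\norm{u_z}\leq Ce^{C\sigma}$. Put $\delta=c_0\dist(K,\partial\Omega)/2$, and split the Dirichlet data according to the layers $j\delta\leq\phi_+<(j+1)\delta$. The $j$th piece produces a solution of norm at most $Ce^{\sigma(j+1)\delta}$. By Lemma \ref{delay}, this solution vanishes on $(0,T)\times K$ wherever $\phi_+<(j+2)\delta$. The number of layers is bounded, so the estimate for $\rho_z$ holds with $c=\delta$.
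\end{proof}

\section{Logarithmic stability estimate}

We need the following standard form of analytic continuation.

\begin{lem}\label{cont}
Given $L\geq1$, there are $C>0$ and $\vartheta\in(0,1)$ with the following property. If $R\geq1$ and $|\hat q|\leq\eta$ on a real ball $B(\zeta_0,R)$, then
\[|\hat q(\zeta)|\leq Ce^{CR}\eta^\vartheta\norm q_{L^\infty}^{1-\vartheta},\qquad\zeta\in\C^{1+n},\ |\zeta-\zeta_0|\leq LR.\]
\end{lem}

\begin{proof}
The entire function $y\mapsto\hat q(\zeta_0+Ry)$ is bounded by $Ce^{CR}\norm q_{L^\infty}$ on the polydisc of radius $2L$, and by $\eta$ on $[-a,a]^{1+n}$, where $a=(n+1)^{-1/2}$. Apply the two-constants theorem in each variable in turn, in the disc of radius $2L$ slit along $[-a,a]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{pulse} and \eqref{lin},
\[\Big|\int_Sq\,e^{-i\xi\cdot(x+t\omega)}dxdt\Big|\leq C\gamma\delta+C_\xi\delta^{3/2}.\]
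We cut $Q$ into $O(1/\delta)$ such slabs, add the inequalities, and let $\delta\to0$. This gives
\[|\hat q(\xi\cdot\omega,\xi)|\leq C\gamma,\qquad\xi\in\R^n,\ \omega\in\mathcal O.\]
As $n\geq2$, these frequencies form a cone with non-empty interior. It contains $B(R\zeta_1,R)$ for a fixed $\zeta_1$ and all $R\geq1$. By Lemma \ref{cont}, $|\hat q(\zeta)|\leq Ce^{CR}\gamma^\vartheta$ for $|\zeta|\leq R$. In particular $q=0$ if $\gamma=0$.

Let $\tilde q$ extend $q_{|Q}$, with $\norm{\tilde q}_{H^s(\R^{1+n})}\leq C$. Splitting the frequencies at $|\zeta|=R$, we find
\[\norm q^2=\langle q,\tilde q\rangle\leq Ce^{CR}\gamma^\vartheta+CR^{-s}\norm q.\]
Hence $\norm q^2\leq Ce^{CR}\gamma^\vartheta+CR^{-2s}$. For small $\gamma$ we take $R=c\abs{\ln\gamma}$ with $c$ small, and obtain \eqref{log}. For the other values of $\gamma$, \eqref{log} follows from the a priori bound.
\end{proof}

\section{H\"older stability estimate}

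In this section the assumptions of Theorem \ref{thm2} are in force.

\subsection{The spacelike frequencies}

\begin{prop}\label{space}
We have $|\hat q(\tau,\xi)|\leq C\gamma$ whenever $|\tau|\leq|\xi|$.
\end{prop}

\begin{proof}
For $(x,\theta)\in\Omega\times\mathbb S^{n-1}$, let $\{x+r\theta:r_-<r<r_+\}$ be the maximal open segment in $\Omega$ through $x$, and let $x_\pm$ be its ends. Suppose that $\theta\cdot\nu(x_\pm)\neq0$. We claim that, for all $t\in\R$,
\begin{equation}\label{chord}
\Big|\int_{r_-}^{r_+}q(t+r,x+r\theta)dr\Big|\leq C\gamma\sum_\pm|\theta\cdot\nu(x_\pm)|^{-1}.
\end{equation}
Transversality is an open condition, and both sides are continuous in $(t,x,\theta)$. We may therefore assume that $(x,\theta)$ is regular and, if $T\leq T_*$, that its trajectory is not $2T$-periodic. We may also assume that the trajectory with $(X(t),\dot X(t))=(x,\theta)$ has no reflection at the times $0$ and $T$. Then \eqref{chord} follows from Proposition \ref{beams} and \eqref{lin}.

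If $|\tau|\leq|\xi|$, choose $\theta$ with $\tau+\xi\cdot\theta=0$. Then
\[|\hat q(\tau,\xi)|\leq\int_{\theta^\perp}\int_{|t|\leq C}\Big|\int_\R q(t+r,y+r\theta)dr\Big|\,dt\,dy.\]
By the area formula, almost every line $y+\R\theta$ meets $\partial\Omega$ transversally at finitely many points, and
\[\int_{\theta^\perp}\sum_{x\in\partial\Omega\cap(y+\R\theta)}|\theta\cdot\nu(x)|^{-1}dy\leq|\partial\Omega|.\]
It remains to sum \eqref{chord} over the segments of each line.
\end{proof}

\subsection{A space adapted to the wave operator}
Put
\[p=\tau^2-|\xi|^2,\qquad\kappa=|\tau|-|\xi|,\qquad W=\frac{\jap\zeta}{p^2+\jap\zeta^2},\qquad\mathfrak m=\frac{p}{p^2+\jap\zeta^2},\]
and
\[\norm f_Y^2=\int W|\hat f|^2d\zeta,\qquad\mathcal N(f)=\int\mathfrak m|\hat f|^2d\zeta.\]
The weight $W$ is comparable to $\jap\zeta^{-1}\jap\kappa^{-2}$, so $Y$ is a wave-Sobolev space of $X^{s,b}$ type. In particular $W(\zeta+\eta)\leq C\jap\eta^3W(\zeta)$, and hence
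\begin{equation}\label{mult}
\norm{af}_Y\leq C\norm a_{H^{n+3}(\R^{1+n})}\norm f_Y,\qquad\norm f_{H^{-2}(\R^{1+n})}\leq C\norm f_Y.
\end{equation}

\begin{lem}\label{modul}
We have
\[\sup_{|\lambda|\leq1}\norm{e^{i\lambda\phi_\pm}f}^2_Y+\int_\R\norm{e^{i\lambda\phi_\pm}f}_Y^2\frac{d\lambda}{1+\lambda^2}\leq C\norm f_Y^2.\]
\end{lem}

\begin{proof}
The first term is handled by the bound for $W(\zeta+\eta)$. For the second, fix $\zeta$, let $R=\jap\zeta$, and let $R_\lambda$, $p_\lambda$, $W_\lambda$ be the values of $\jap\cdot$, $p$, $W$ at $\zeta+\lambda(\pm1,\omega_0)$. It suffices to show that $I=\int W_\lambda(1+\lambda^2)^{-1}d\lambda$ satisfies $I\leq C/R$ and $p^2I\leq CR$. The first bound holds because $W_\lambda\leq2/R$ for $|\lambda|\leq R/4$, and $W_\lambda\leq1$ everywhere.

For $|\lambda|\geq4R^2$ we have $p^2W_\lambda\leq R^4/|\lambda|$, so this range contributes $O(1)$ to $p^2I$. In the remaining range we use $p_\lambda=p+2\lambda B$, where $B=\pm\tau-\xi\cdot\omega_0$. This gives
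\[\frac{p^2W_\lambda}{1+\lambda^2}\leq\frac{2R_\lambda}{1+\lambda^2}+8B^2W_\lambda.\]
As $R_\lambda\leq R+2|\lambda|$, the first term has integral $O(R)$ over $|\lambda|\leq4R^2$. If $B\neq0$, write $p_\lambda=2B(\lambda-\lambda_0)$. Where $|\lambda-\lambda_0|\leq R_{\lambda_0}/2$, $R_\lambda$ is comparable to $R_{\lambda_0}$, and the integral of $B^2W_\lambda$ is at most $C|B|\leq CR$. Elsewhere $R_\lambda\leq4|\lambda-\lambda_0|$, so $B^2W_\lambda\leq|\lambda-\lambda_0|^{-1}\leq2$. The integral of this over $|\lambda|\leq4R^2$ is at most $C\ln(2+R)$.
\end{proof}

\begin{lem}\label{param}
If $f,f'\in L^2(\R^{1+n})$ are supported in $[0,T]\times K$, then
\[\abs{\langle f',E_1f\rangle+\langle f',\mathfrak m(D)f\rangle}+\abs{\mathcal W(f,f')}\leq C\norm f_Y\norm{f'}_Y.\]
\end{lem}

\begin{proof}
Since $\mathfrak m$ is even, it suffices to bound the first term. Extend $q_1$ by zero and regard $E_1$ as the forward solution operator on $(-1,T+1)\times\Omega$. Choose $\chi,\chi_1\in\mathcal C_0^\infty((-1,T+1)\times\Omega)$, with $\chi=1$ near $[0,T]\times K$ and $\chi_1=1$ near the support of $\chi$. All Sobolev spaces in this proof are on $\R^{1+n}$. By \eqref{en}, both $\chi_1E_1\chi_1$ and its transpose map $L^2$ to $H^1$. By interpolation, $\chi_1E_1\chi_1$ maps $H^{-1/2}$ to $H^{1/2}$.

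Let $w=-\mathfrak m(D)f\in H^1$ and $e=f-\Box w\in L^2$. A direct computation gives $\norm w_{H^{1/2}}^2+\norm e_{H^{-1/2}}^2=\norm f_Y^2$. We have
\[E_1f=\chi w+E_1g,\qquad g=\chi e-[\Box,\chi]w-q_1\chi w,\qquad\norm g_{H^{-1/2}}\leq C\norm f_Y.\]
The function $y=\chi E_1g$ therefore satisfies $\norm y_{H^{1/2}}+\norm{\Box y}_{H^{-1/2}}\leq C\norm f_Y$. As $W^{-1}=\jap\zeta+p^2\jap\zeta^{-1}$, we get $|\langle f',y\rangle|\leq C\norm{f'}_Y\norm f_Y$.
\end{proof}

\subsection{Positivity on the timelike frequencies}
Let $b\in L^2(\R^{1+n})$ be real valued and supported in $\overline Q$. Let $\sigma\geq1$, and let $L\geq1$ be a power of $2$. We set
\[b_s=e^{-st}b,\qquad Z=\{\zeta:\kappa\geq L\sigma,\ |\zeta|\leq e^\sigma\},\]
and, with suprema over $s,s'\in[0,3\sigma]$,
\[\mathcal A=\sup\norm{b_s}_Y,\qquad\mathcal B=\sup\norm{b_s-b_{s'}}_Y,\qquad\mathcal E^2=\sup\int_{\R^{1+n}\setminus Z}\jap\zeta^{-1}|\hat b_s|^2d\zeta.\]

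\begin{lem}\label{pos}
Given $C_0>0$, there are $L$, $c$ and $C$, independent of $b$ and $\sigma$, such that
\[\mathcal N(b_0)-\mathcal N(b_{2\sigma})\geq C_0\mathcal A\mathcal B+c\sigma^{-1}\mathcal A^2-C\sigma\mathcal E^2.\]
\end{lem}

\begin{proof}
Until the last step the constants are independent of $L$ and $C_0$. With principal square roots, let
\[J_s(\zeta)=\prod_\pm\big(\sigma+s+i(\tau\pm|\xi|)\big)^{-1/2},\]
and define the real valued function $h$ by $\hat h=J_0\hat b$. Up to constants, the two factors of $J_s$ are the Fourier transforms in $t$ of $t_+^{-1/2}e^{-(\sigma+s\pm i|\xi|)t}$. Hence $h$ is supported in $\{t\geq0\}$, and $h_s=e^{-st}h$ satisfies $\hat h_s=J_s\hat b_s$. Put
\[\mathcal D=\mathcal E^2+\norm{h_0}^2-\norm{h_{2\sigma}}^2\geq\mathcal E^2+c\int\min(1,\sigma t)|h|^2dxdt.\]
The functions $W$, $|\mathfrak m|$ and $|J_s|^2$ are everywhere bounded by $C\jap\zeta^{-1}$. Since $p=\kappa(|\tau|+|\xi|)$, we have on $Z$
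\begin{equation}\label{symb}
\mathfrak m|J_s|^{-2}=1+O(\sigma^2/\kappa^2),\qquad W|J_s|^{-2}\leq C/\kappa,\qquad J_0/J_s=1+O(\sigma/\kappa).
\end{equation}

We first prove an inequality of Hardy type. Fix $s$, and for $j\geq0$ let
\[x_j=2^{-j/2}\norm{\hat h_s}_{L^2(0<\tau-|\xi|<2^j\sigma)},\qquad d_j=2^{-j/2}\norm{(e^{-i2^j\sigma t}-1)h_s}.\]
Comparing $\hat h_s(\tau+2^j\sigma,\xi)$ with $\hat h_s(\tau,\xi)$, we get $2x_{j+1}^2\leq x_j^2+(x_j+d_j)^2$, so $x_{j+1}\leq x_j+d_j$. Moreover $x_0\leq C\mathcal E$, and
\[\sum_jd_j^2\leq\int\sum_j2^{-j}\min(4,4^j\sigma^2t^2)|h|^2dxdt\leq C\mathcal D.\]
Thus $x_j^2\leq C(j+1)\mathcal D$. As $|\hat h_s|$ is even, this gives
\[\int_{0<\kappa<2^j\sigma}|\hat h_s|^2d\zeta\leq C(j+1)2^j\mathcal D.\]
The set $Z$ is covered by the layers $2^j\sigma\leq\kappa<2^{j+1}\sigma$ with $\log_2L\leq j\leq2\sigma$. Summing over them, we obtain
\begin{equation}\label{hardy}
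\int_Z\frac{\sigma^2}{\kappa^2}|\hat h_s|^2d\zeta\leq CL^{-1/2}\mathcal D,\qquad\int_Z\frac1\kappa|\hat h_s|^2d\zeta\leq C\sigma\mathcal D.
\end{equation}

From \eqref{symb} and \eqref{hardy} we deduce
\[\big|\mathcal N(b_s)-\norm{h_s}^2\big|\leq CL^{-1/2}\mathcal D+C\mathcal E^2,\qquad\mathcal A^2\leq C\sigma\mathcal D.\]
Since $\norm{h_s-h_{s'}}^2\leq C\mathcal D$, they also give $\norm{J_0(\hat b_s-\hat b_{s'})}^2_{L^2(Z)}\leq C\mathcal D$. Hence $\mathcal B^2\leq C(L\sigma)^{-1}\mathcal D+C\mathcal E^2$. Altogether,
\[\mathcal N(b_0)-\mathcal N(b_{2\sigma})-C_0\mathcal A\mathcal B\geq\big(1-C(1+C_0)L^{-1/2}\big)\mathcal D-CC_0(\sigma\mathcal D)^{1/2}\mathcal E-C\mathcal E^2.\]
For $L$ large the right-hand side is at least $\mathcal D/2-C\sigma\mathcal E^2$. We conclude with $\mathcal D\geq c\sigma^{-1}\mathcal A^2$.
\end{proof}

\subsection{A weighted estimate for the potential}
Let $m=\norm q_{\mathcal C^\alpha(\overline Q)}$. Estimate \eqref{hol} is clear if $\gamma\geq m$. If $\gamma=0$, then $q=0$ by Proposition \ref{space} and analyticity. So we assume that $\epsilon=\gamma/m\in(0,1)$.

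\begin{prop}\label{key}
There are $C,c_1,\vartheta_1>0$ such that, for all $\sigma\geq1$,
\begin{equation}\label{keyest}
\norm{e^{\sigma\phi_+}q}_{H^{-2}(\R^{1+n})}\leq Ce^{C\sigma}m\epsilon^{\vartheta_1}+Ce^{-c_1\sigma}\norm{e^{\sigma\phi_+}q}_{L^\infty}.
\end{equation}
\end{prop}

\begin{proof}
We use the notation of the previous subsection with $b=e^{\sigma\phi_+}q$. We write $b^+=b_0$ and $b^-=b_{2\sigma}=e^{\sigma\phi_-}q$, and for $\lambda\in\R$ we put
\[f_\lambda=e^{i\lambda\phi_+}b^+-e^{i\lambda\phi_-}b^-.\]

\emph{Step 1: a dispersion relation.} Consider the entire function
\[\Psi(z)=\big\langle e^{-z\phi_+}b^+,E_1(e^{z\phi_+}b^+-e^{z\phi_-}b^-)\big\rangle+\big\langle e^{z\phi_-}b^-,E_1(e^{-z\phi_+}b^+-e^{-z\phi_-}b^-)\big\rangle.\]
It satisfies
\[\Psi(0)=\langle b^++b^-,E_1(b^+-b^-)\rangle,\qquad\Psi(i\lambda)-\Psi(-i\lambda)=\mathcal W(f_{-\lambda},f_\lambda).\]
Apply \eqref{wen} with $\Phi=\phi_+$ to the first term of $\Psi$, and with $\Phi=-\phi_-$ to the second. Since $\phi_-\leq\phi_+$ in $Q$, we get
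\[|\Psi(z)|\leq C(1+\re z)^{-1}\norm b^2,\qquad\re z\geq0.\]
Let $\Lambda=e^\sigma$. The residue theorem in the right half-plane, applied to $(\Psi(z)-\Psi(0))z^{-1}\Lambda^2(\Lambda^2-z^2)^{-1}$, yields
\begin{equation}\label{disp}
\Psi(0)=\Psi(\Lambda)+\frac i\pi\int_0^\infty\mathcal W(f_{-\lambda},f_\lambda)\frac{\Lambda^2\,d\lambda}{\lambda(\lambda^2+\Lambda^2)}.
\end{equation}
As $\mathcal W(f_0,f_0)=0$, we have $|\mathcal W(f_{-\lambda},f_\lambda)|\leq C\lambda\norm b^2$. So $\Psi(\Lambda)$ and the integral over $(0,\Lambda^{-1})$ are both $O(e^{-\sigma}\norm b^2)$.

\emph{Step 2: use of the data.} Let $z=\sigma+i\lambda$. By Proposition \ref{wkb},
\[qu_z=f_\lambda+g_\lambda+q\rho_z,\qquad g_\lambda=\sum_\pm\pm r_z^\pm e^{i\lambda\phi_\pm}(1-e^{-t})b^\pm,\]
with $\norm{f_\lambda}+\norm{g_\lambda}\leq C\norm b_{L^\infty}$ and $\norm{q\rho_z}\leq Ce^{-c\sigma}\norm b_{L^\infty}$. Introduce the even functions
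\[A(\lambda)=\sum_\pm\norm{e^{i\lambda\phi_\pm}b^\pm}_Y,\qquad B(\lambda)=\sum_\pm\norm{e^{i\lambda\phi_\pm}(1-e^{-t})b^\pm}_Y.\]
By \eqref{mult}, $\norm{g_\lambda}_Y\leq C|z|^{-1}B(\lambda)$. We apply \eqref{quad} to $u_{\bar z}$ and $u_z$, and expand. The terms containing $\rho_z$ or $\rho_{\bar z}$ are bounded with \eqref{en}, and the other terms containing $g_{\pm\lambda}$ with Lemma \ref{param}. This gives
\begin{equation}\label{wr}
|\mathcal W(f_{-\lambda},f_\lambda)|\leq Ce^{C\sigma}m^2\epsilon+Ce^{-c\sigma}\norm b_{L^\infty}^2+C|z|^{-1}B(\lambda)\big(A(\lambda)+B(\lambda)\big).
\end{equation}

We insert \eqref{wr} in \eqref{disp}. The measure in \eqref{disp} has mass $O(\sigma)$ on $(\Lambda^{-1},\infty)$, which takes care of the first two terms. For the last term, note that $(1-e^{-t})b^+=b_0-b_1$, $(1-e^{-t})b^-=b_{2\sigma}-b_{2\sigma+1}$ and $\mathcal B\leq2\mathcal A$. On $(\Lambda^{-1},1)$ the mass is at most $\sigma$, while $|z|^{-1}\leq\sigma^{-1}$. On $(1,\infty)$ we have $(\lambda|z|)^{-1}\leq2(1+\lambda^2)^{-1}$. By Lemma \ref{modul} and the Cauchy--Schwarz inequality, the last term thus contributes at most $C\mathcal A\mathcal B$.

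On the other hand, Lemma \ref{param} gives $|\Psi(0)+\mathcal N(b^+)-\mathcal N(b^-)|\leq C\mathcal A\mathcal B$. We arrive at
\[\mathcal N(b_0)-\mathcal N(b_{2\sigma})\leq C_0\mathcal A\mathcal B+Ce^{C\sigma}m^2\epsilon+Ce^{-c\sigma}\norm b_{L^\infty}^2,\]
with $C_0$ independent of $\sigma$. We now fix $L$ by Lemma \ref{pos}, and obtain
\begin{equation}\label{almost}
\mathcal A^2\leq C\sigma^2\mathcal E^2+Ce^{C\sigma}m^2\epsilon+Ce^{-c\sigma}\norm b_{L^\infty}^2.
\end{equation}

\emph{Step 3: the frequencies outside $Z$.} The region $|\zeta|>e^\sigma$ contributes at most $e^{-\sigma}\norm b^2$ to $\mathcal E^2$. If $\kappa(\zeta)<L\sigma$, there is a real ball of radius $\sigma$ contained in $\{|\tau|\leq|\xi|\}$, whose center lies within $(L+2)\sigma$ of $\zeta$. Since $\hat b_s(\zeta)=\hat q(\zeta+i(\sigma-s,\sigma\omega_0))$, Proposition \ref{space} and Lemma \ref{cont} give $|\hat b_s(\zeta)|\leq Ce^{C\sigma}m\epsilon^\vartheta$. Hence
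\[\mathcal E^2\leq Ce^{C\sigma}m^2\epsilon^{2\vartheta}+Ce^{-\sigma}\norm b_{L^\infty}^2.\]
Together with \eqref{almost} and \eqref{mult}, this proves \eqref{keyest}.
\end{proof}

\subsection{Proofs of Theorem \ref{thm2} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that, for some $\ell$ and some $C,\vartheta>0$,
\begin{equation}\label{ind}
|q|\leq Cm\epsilon^\vartheta\quad\textrm{on }\overline Q\cap\{\phi_+\geq\ell\}.
\end{equation}
This is trivially true for $\ell=1+\max_{\overline Q}\phi_+$. We show that \eqref{ind} implies the same statement for $\ell-c_1/2$, with new $C$ and $\vartheta$. A fixed number of such steps then gives \eqref{hol}.

Take $\sigma=\eta\ln(1/\epsilon)$, with $\eta>0$ small and fixed. We may assume that $\sigma\geq1$, since otherwise $\epsilon$ is bounded below. For $\eta$ small enough, \eqref{ind} gives $\norm{e^{\sigma\phi_+}q}_{L^\infty}\leq Cme^{\sigma\ell}$, and then \eqref{keyest} gives
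\[\norm{e^{\sigma\phi_+}q}_{H^{-2}(\R^{1+n})}\leq Cme^{\sigma(\ell-c_1)}.\]
Let $(t_0,x_0)\in\overline Q$ satisfy $\phi_+(t_0,x_0)\geq\ell-c_1/2$, and let $\delta=e^{-c_1\sigma/(2n+10)}$. Choose $\chi\geq0$ of integral $1$, supported in $\{0<t<T\}$ and within distance $\delta$ of $(t_0,x_0)$, with $\norm\chi_{H^k}\leq C\delta^{-k-(n+1)/2}$ for $k=0,1,2$. As $\sigma\delta\leq C$,
\[|\langle q,\chi\rangle|\leq\norm{e^{\sigma\phi_+}q}_{H^{-2}}\norm{e^{-\sigma\phi_+}\chi}_{H^2}\leq Cme^{-c_1\sigma/2}\delta^{-(n+5)/2}=Cme^{-c_1\sigma/4}.\]
By \eqref{supp}, $q$ is H\"older continuous on $[0,T]\times\R^n$, so $|q(t_0,x_0)-\langle q,\chi\rangle|\leq Cm\delta^\alpha$. Both bounds are $Cm$ times a positive power of $\epsilon$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For every integer $k\geq2$, interpolation gives $\norm q_{\mathcal C^\alpha(\overline Q)}\leq C_k\norm q_{L^\infty}^{1-1/k}$. Inserting this in \eqref{hol}, we find
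\[\norm q_{L^\infty}\leq C_k\gamma^{\mu_k},\qquad\mu_k=\frac{\vartheta}{\vartheta+(1-\vartheta)/k}.\]
Since $\mu_k\to1$ and $q$ is bounded, the first assertion follows.

For the second, fix non-zero real functions $\chi_0\in\mathcal C_0^\infty(-1,1)$ and $\chi_1\in\mathcal C_0^\infty(\R^n)$, with $\chi_1$ supported in $K$. For $0<\delta<T/4$ take
\[q_2=0,\qquad q_1=e^{-1/\delta}\chi_0\big((t-T/2)/\delta\big)\chi_1(x).\]
These potentials are bounded in $\mathcal C^\infty(\overline Q)$, and $\norm q=c\delta^{1/2}e^{-1/\delta}$.

Let $u=\mathcal P_0(g,v_1)$, and let $\chi\in\mathcal C_0^\infty(Q)$ equal $1$ on $[T/4,3T/4]\times K$. Then $\norm{\chi u}+\norm{\Box(\chi u)}_{H^{-1}(\R^{1+n})}\leq C\norm u$, that is, $\norm{\jap\kappa\widehat{\chi u}}\leq C\norm u$. Since $\int\jap\kappa^{-2}d\tau\leq C$, we get $\sup_t\norm{\chi u(t)}_{L^2(\Omega)}\leq C\norm u$. Now $(B_{q_1}-B_{q_2})(g,v_1)$ consists of traces of $E_1(qu)$, so \eqref{en} gives $\gamma\leq C\delta e^{-1/\delta}$. Therefore $\norm q/\gamma\to\infty$ as $\delta\to0$.
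\end{proof}

\end{document}
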